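\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theo}{Theorem}[section]
\newtheorem*{theoa}{Theorem A}
\newtheorem*{theob}{Theorem B}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{\bf A short proof of the exact blow-up profile for the
parabolic-elliptic Keller-Segel system in dimensions $N\ge 3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $u$ be a radially nonincreasing solution of the Keller-Segel-Patlak system
\[
u_t=\Delta u-\nabla\cdot(u\nabla v),\qquad 0=\Delta v+u
\qquad\text{in }\R^N\times(0,T),\quad N\ge3,
\]
which blows up at time $T$, but not at every point. We give a short proof of
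the theorem of Bai and Zhou that $|x|^2u(x,T)$ has a finite limit as $x\to0$,
and we remove their assumption on the initial data at infinity. The proof
applies the classical zero number theorem, on one bounded interval, to the
derivative of the averaged mass along the scaling group. No self-similar
solution is used.

\smallskip\noindent
\textbf{AMS (2020) Subject Classification}: 35B44, 35B40, 35K40, 92C17.
\end{abstract}

\section{Introduction}

This paper is concerned with the shape, at the blow-up time, of solutions of
\begin{equation}\label{KS}
\left\{\begin{array}{ll}
u_t=\Delta u-\nabla\cdot(u\nabla v), & x\in\R^N,\ t\in(0,T),\\[1mm]
0=\Delta v+u, & x\in\R^N,\ t\in(0,T),\\[1mm]
u(x,0)=u_0(x), & x\in\R^N,
\end{array}\right.
\end{equation}
a parabolic-elliptic version of the chemotaxis model of Keller and Segel
\cite{KS}. Here $T$ denotes the maximal existence time. When $T<\infty$, the
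blow-up set $B(u)$ consists of the points $x_0$ such that
$u(x_j,t_j)\to\infty$ along some sequence $(x_j,t_j)\to(x_0,T)$, and the final
profile is $U(x):=\lim_{t\to T}u(x,t)$.

For $N=2$, blow-up is governed by the critical mass $8\pi$ (see \cite{BDP}).
For $N\ge3$ there are backward self-similar solutions whose final profile is a
multiple of $|x|^{-2}$ (see \cite{HMV,Senba}). P. Souplet and M. Winkler
showed that this order of singularity is typical of the data satisfying
\begin{equation}\label{data}
0\le u_0\in L^\infty(\R^N),\qquad u_0\text{ is radial and nonincreasing in }r=|x|.
\end{equation}

\begin{theoa}[Souplet-Winkler 2019, \cite{SW}]
Let $N\ge3$, and suppose that \eqref{data} holds, $T<\infty$ and
$B(u)\ne\R^N$.\footnote{The blow-up set of \cite{SW} also records the growth
of $\nabla v$. By Step 1 of Lemma \ref{upper}, this does not change the
meaning of the hypothesis $B(u)\ne\R^N$.}
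Then $U(x)$ exists for $x\neq0$ and $\limsup_{x\to0}|x|^2U(x)<\infty$. If also
\begin{equation}\label{timemono}
u_0\in C^1(\R^N),\qquad
r^{N-1}u_0'(r)+u_0(r)\int_0^r s^{N-1}u_0(s)\,ds\ge0\quad\text{for }r>0,
\end{equation}
then $\liminf_{x\to0}|x|^2U(x)>0$.
\end{theoa}

They asked whether $|x|^2U(x)$ converges. X. Bai and M. Zhou
\cite[Theorem 1.1]{BZ} proved that it does, assuming in place of
\eqref{timemono} that
\begin{equation}\label{infty}
\lim_{r\to\infty}r^{2-N}\int_{|y|\le r}u_0(y)\,dy\quad\text{exists in }[0,\infty].
\end{equation}
Our purpose is to give a short proof of their theorem. It turns out that
\eqref{infty} is not needed.

\begin{theo}\label{main}
Let $N\ge3$, let $u_0$ satisfy \eqref{data}, and let $u$ be the solution of
\eqref{KS}. If $T<\infty$ and $B(u)\ne\R^N$, then
\[
\lim_{x\to0}|x|^2U(x)=\alpha\quad\text{for some }\alpha\in[0,\infty).
\]
\end{theo}

\begin{rem}
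Under \eqref{timemono}, Theorem A gives $\alpha>0$. As in \cite{BZ}, we do not
exclude $\alpha=0$ in general.
\end{rem}

To compare the two proofs, we recall that both \cite{SW} and \cite{BZ} work
with the averaged mass
\begin{equation}\label{defw}
w(r,t):=r^{-N}\int_0^r s^{N-1}u(s,t)\,ds,\qquad W(r):=\lim_{t\to T}w(r,t),
\end{equation}
which solves the scalar equation
\begin{equation}\label{eqw}
w_t=w_{rr}+\frac{N+1}{r}w_r+(Nw+rw_r)w.
\end{equation}
Inspired by H. Matano and F. Merle \cite{MM}, Bai and Zhou rule out
oscillations of $r^2W(r)$ by counting the intersections of $w$ with backward
self-similar solutions. For this they construct self-similar profiles with a
dense set of decay constants at infinity, classify the behavior of these
profiles at the inner end of their existence interval, and prove a zero number
theorem on the half-line, which is where \eqref{infty} enters. They then pass
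from $W$ to $U$ by a scale-invariant estimate of $w_{rr}$.

We replace all of these steps by comparing $w$ with its own rescalings.
Equation \eqref{eqw} is invariant under scaling about the point $(0,T)$, so
\begin{equation}\label{defpsi}
\psi:=\frac{\partial}{\partial\lambda}\Big|_{\lambda=1}
\lambda^2w\big(\lambda r,\,T-\lambda^2(T-t)\big)=2w+rw_r-2(T-t)w_t
\end{equation}
solves the linearized equation, and the number of its sign changes cannot
increase. At $t=T$ the last term of \eqref{defpsi} vanishes, and what remains
is $(r^2W)'/r$. This yields more than convergence.

\begin{prop}\label{mono}
Under the assumptions of Theorem \ref{main}, the function $r^2W(r)$ is
monotone on $(0,\delta)$ for some $\delta>0$.
\end{prop}

The passage from $W$ to $U$ then needs only the fact that $U$ is
nonincreasing.

A second approach to the final profile is available for type I blow-up, that
is, when $(T-t)\|u(\cdot,t)\|_\infty$ is bounded. It starts from the
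convergence in similarity variables proved by Y. Giga, N. Mizoguchi and
T. Senba \cite{GMS}.

\begin{theob}[Chabi-Souplet 2026, \cite{CS}]
Let $N\ge3$, and suppose that \eqref{data} holds, $T<\infty$ and
$B(u)\ne\R^N$. If the blow-up is of type I, as it always is for $N\le9$, then
$|x|^2U(x)$ has a finite positive limit as $x\to0$.
\end{theob}

\begin{rem}
The proof of Theorem B also describes $u$ in a full space-time neighborhood of
$(0,T)$, but it does not cover type II blow-up. Our argument is independent of
the blow-up rate.
\end{rem}

Counting the zeros of a time derivative is a classical device, and $\psi$ is
such a derivative: if $\phi(y,s)=(T-t)w(r,t)$ with $y=r/\sqrt{T-t}$ and
$s=-\log(T-t)$, then $\phi_s=-\frac12(T-t)\psi$. A zero number argument is
applied to $\phi_s$ in \cite{CS} to study the region $r=O(\sqrt{T-t})$. Our
contribution is to follow the sign changes of this function, in the original
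variables, up to $t=T$.

Section 2 collects the standard facts that we use. In Section 3 we reprove the
upper bound of \cite{SW}, for completeness, and then prove Proposition
\ref{mono} and Theorem \ref{main}. None of Theorems A and B or the results of
\cite{BZ} is used in the proofs.

\section{Preliminaries}

We write $\Delta_n:=\partial_r^2+\frac{n-1}{r}\partial_r$. A function of
$r\ge0$ is called smooth at $r=0$ if its even extension is. It then defines a
smooth radial function on $\R^n$ for every $n$, on which $\Delta_n$ is the
Laplacian. If $f$ is smooth in this sense, so is $f_r/r$.

\subsection{Local existence and regularity}

As usual for radial solutions, the second equation of \eqref{KS} is understood
as $v_r=-rw$.

\begin{prop}[{\cite[Proposition 3.1]{SW}; see also \cite[Section 5]{CS}}]
Under \eqref{data}, problem \eqref{KS} has a unique maximal classical solution
such that $u$ is bounded on $\R^N\times(0,\tau)$ for each $\tau<T$. The
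function $u(\cdot,t)$ is nonnegative, radial and nonincreasing in $r$. If
$T<\infty$, then $u(0,t)=\|u(\cdot,t)\|_\infty\to\infty$ as $t\to T$.
\end{prop}

From \eqref{defw} and $u_r\le0$ we get
\begin{equation}\label{uw}
u=Nw+rw_r,\qquad 0\le u\le Nw,\qquad w_r\le0.
\end{equation}
Integrating the first equation of \eqref{KS} over $\{|x|<r\}$ gives
\begin{equation}\label{wt}
w_t=\frac{u_r}{r}+uw=\Delta_{N+2}w+uw,
\end{equation}
which is \eqref{eqw}. Thus $w$ is a radial classical solution of
$w_t=\Delta w+(Nw+x\cdot\nabla w)w$ in $\R^{N+2}$. By parabolic regularity it
is smooth on $[0,\infty)\times(0,T)$.

\begin{lem}\label{reg}
Let $T<\infty$ and $a>0$. If $w(a,\cdot)$ is bounded on $(0,T)$, then $w$
extends smoothly to $(a,\infty)\times(0,T]$.
\end{lem}

\begin{proof}
By \eqref{uw}, both $w$ and $uw$ are bounded on $[a,\infty)\times(0,T)$. The
interior $L^p$ estimates for \eqref{wt} give H\"older bounds for $w$ and $w_r$
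on $I\times[\tau,T)$, for every compact $I\subset(a,\infty)$ and every
$\tau\in(0,T)$. Repeated use of the interior Schauder estimates for
\eqref{eqw} then bounds all derivatives of $w$ on such sets.
\end{proof}

\subsection{Zero number theory}

For $f\in C((0,R))$, let $z(f)$ be the number of sign changes of $f$. This is
the supremum of all $k\ge0$ for which there are points $0<r_0<\dots<r_k<R$
with $f(r_{i-1})f(r_i)<0$ for $1\le i\le k$. We need only the following case
of the classical theorem, which goes back to \cite{Ang,CP}.

\begin{lem}[{\cite[Theorem 52.28]{QS}}]\label{sturm}
Let $0<R<\infty$, and let $\Psi$ be a smooth solution of
\[
\Psi_t=\Delta_n\Psi+Q(r,t)\Psi\quad\text{on }[0,R]\times[t_1,t_2],
\qquad \Psi_r(0,t)=0,
\]
with $Q$ bounded. If $\Psi(R,t)\ne0$ for all $t\in[t_1,t_2]$, then
$z(\Psi(\cdot,t))$ is finite and nonincreasing for $t\in(t_1,t_2)$.
\end{lem}

\section{Asymptotic profile for $N\ge3$}

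The assumptions of Theorem \ref{main} are in force throughout this section.

\subsection{Upper bound for $w$}

The next lemma is due to Souplet and Winkler \cite[Section 4]{SW}. The proof
is their version of the Friedman-McLeod argument \cite{FM}. We only shorten
the computation by working with $1/w$.

\begin{lem}\label{upper}
There are $R,C>0$ such that $r^2w(r,t)\le C$ on $[0,R]\times(0,T)$.
\end{lem}

\begin{proof}
{\bf Step 1. A bound far from the origin.}
Since $B(u)\ne\R^N$ and $u(0,t)\to\infty$, there are $a,K>0$ with
$u(a,t)\le K$ on $(0,T)$. By \eqref{wt} and $u_r\le0$ we have
$w_t(a,t)\le Kw(a,t)$, so $w(a,\cdot)$ is bounded. Put $R:=a+1$. By Lemma
\ref{reg}, $w$ is smooth up to $t=T$ near $r=R$. Since
$w(0,t)=u(0,t)/N\to\infty$, there is $t_0\in(0,T)$ such that $w(\cdot,t)$ is
positive and nonconstant for $t_0\le t<T$.

\smallskip\noindent
{\bf Step 2. An auxiliary function.}
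For $t_0\le t<T$ let $p:=\frac1r\big(\frac1w\big)_r\ge0$. Equation \eqref{eqw}
becomes
\[
\Big(\frac1w\Big)_t=rp_r+(N+2)p-N+r^2w\,p(1-2p).
\]
Applying $\frac1r\partial_r$ and using $\frac1r(r^2w)_r=w(2-r^2wp)$, we obtain
\begin{equation}\label{eqp}
p_t=\Delta_{N+4}\,p+rw(1-4p)p_r+w(1-2p)(2-r^2wp)\,p.
\end{equation}
We regard \eqref{eqp} as a linear equation for $p$ with locally bounded
coefficients. As $p(\cdot,t_0)\not\equiv0$, the strong maximum principle gives
$p>0$ for $t_0<t<T$. The same principle, applied near $(R,T)$ first to
\eqref{wt} and then to \eqref{eqp}, gives $w(R,T)>0$ and $p(R,T)>0$. Fix
$t_1\in(t_0,T)$. By compactness there is $\eps\in(0,\frac12)$ such that
\[
p>\eps\quad\text{on }\big([0,R]\times\{t_1\}\big)\cup\big(\{R\}\times[t_1,T]\big).
\]

\noindent
{\bf Step 3. Conclusion.}
At any time $t$ at which $p(\cdot,t)\ge\eps$ on $[0,R]$, we have
\begin{equation}\label{int}
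\frac1{w(r,t)}=\frac1{w(0,t)}+\int_0^r s\,p(s,t)\,ds>\frac{\eps r^2}{2},
\qquad 0\le r\le R.
\end{equation}
Suppose that $\min_{[0,R]}p(\cdot,t)$ reaches $\eps$ at a first time
$t_*\in(t_1,T)$. It does so at a point $r_*\in[0,R)$, and at $(r_*,t_*)$ we
have $p_t\le0$, $p_r=0$ and $\Delta_{N+4}\,p\ge0$. By \eqref{int}, the last
term of \eqref{eqp} is positive there, a contradiction. Hence \eqref{int}
holds for all $t\in[t_1,T)$. Since $w$ is bounded for $t\le t_1$, the lemma
follows.
\end{proof}

By Lemmas \ref{upper} and \ref{reg}, $w$ extends smoothly to
$(0,\infty)\times(0,T]$. Thus $W=w(\cdot,T)$ and $U$ exist for $r>0$, the
profile $U$ is nonincreasing, and \eqref{uw} gives
\begin{equation}\label{UW}
(r^NW)'=r^{N-1}U,\qquad 0\le r^2U\le Nr^2W\le NC\qquad\text{for }0<r\le R.
\end{equation}

\subsection{Asymptotic profile of $W$}

\begin{proof}[Proof of Proposition \ref{mono}]
The function $\psi$ in \eqref{defpsi} is smooth on $[0,\infty)\times(0,T]$
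except at the point $(0,T)$, and
\begin{equation}\label{psiT}
r\,\psi(r,T)=(r^2W)'(r)\qquad\text{for }r>0.
\end{equation}
If $\psi(\cdot,T)\equiv0$, then $r^2W$ is constant and we are done. Otherwise
there are $\rho>0$ and $\tau\in(0,T)$ such that $\psi(\rho,t)\ne0$ for all
$t\in[\tau,T]$. We count sign changes in $(0,\rho)$.

Each function $\lambda^2w(\lambda r,T-\lambda^2(T-t))$ solves \eqref{eqw}.
Differentiating at $\lambda=1$, we find
\[
\psi_t=\Delta_{N+2}\psi+rw\,\psi_r+(2Nw+rw_r)\psi,\qquad 0<t<T.
\]
To remove the drift, put $h:=\frac12\int_0^r s\,w(s,t)\,ds$ and
$\Psi:=e^h\psi$. Then $\Psi$ has the same sign as $\psi$, and
\[
\Psi_t=\Delta_{N+2}\Psi+Q\Psi,\qquad
Q:=2Nw+rw_r+h_t-\Delta_{N+2}h-h_r^2 .
\]
Both $\Psi$ and $Q$ are smooth on $[0,\rho]\times[\tau,\tau']$ for every
$\tau'<T$. By Lemma \ref{sturm}, $z(\psi(\cdot,t))$ is finite and
nonincreasing on $(\tau,T)$. It is therefore bounded by some integer $k$ for
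all $t<T$ close to $T$.

If $\psi(\cdot,T)$ had alternating signs at $k+2$ points of $(0,\rho)$, so
would $\psi(\cdot,t)$ for $t$ close to $T$. Hence $z(\psi(\cdot,T))\le k$, and
$\psi(\cdot,T)$ does not change sign on some interval $(0,\delta)$. By
\eqref{psiT}, $r^2W$ is monotone there.
\end{proof}

Since $r^2W$ is also bounded near $0$, the limit
\begin{equation}\label{m}
m:=\lim_{r\to0}r^2W(r)\in[0,\infty)
\end{equation}
exists.

\subsection{Asymptotic profile of $U$}

What remains is the classical monotone density argument (see
\cite[Section 1.7]{BGT}).

\begin{proof}[Proof of Theorem \ref{main}]
Fix $\lambda>0$. Since $U$ is nonincreasing, \eqref{UW} gives, for small $r$
and whether $\lambda\ge1$ or $\lambda<1$,
\[
(\lambda r)^NW(\lambda r)-r^NW(r)=\int_r^{\lambda r}s^{N-1}U(s)\,ds
\le\frac{\lambda^N-1}{N}\,r^NU(r).
\]
Let $\beta$ be any limit point, as $r\to0$, of the bounded function $r^2U(r)$.
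Dividing by $r^{N-2}$ and using \eqref{m}, we obtain
\[
m\,(\lambda^{N-2}-1)\le\beta\,\frac{\lambda^N-1}{N}\qquad\text{for all }\lambda>0.
\]
The two sides are equal at $\lambda=1$, so their derivatives agree there, that
is, $\beta=(N-2)m$. Hence $r^2U(r)\to\alpha:=(N-2)m\in[0,\infty)$.
\end{proof}

\begin{rem}
The proof of Proposition \ref{mono} is local. It applies to any radial
solution of \eqref{eqw} in a ball that is smooth up to $t=T$ away from
$(0,T)$. The monotonicity of $u$ in $r$ was used only to obtain this
smoothness, to bound $r^2W$, and to pass from $W$ to $U$.
\end{rem}

\end{document}
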